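# Motion of extended bodies in the Newtonian limit of $f(R)$ gravity: nonlinear scalar moments and error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multipole equations of motion for $N$ extended bodies in Newtonian $f(R)$ gravity are known for the linearized scalar field equation, and it has been argued that their Yukawa part cannot be truncated. We extend them to the nonlinear equation, for any smooth $f$ with $f''>0$ and bodies of any shape, and we bound the error of truncating them. In the linear theory, the Yukawa error is at most one third of the standard Coulomb bound, for every scalar mass $m_s$. In the nonlinear theory, the same expansions hold with dressed moments, each computed from one isolated body, together with an explicit three-body term. At separation $d$, the resulting forces, torques and energy are accurate to $O(e^{-(2-\eta)m_sd})$ for every $\eta>0$, while the Yukawa interaction itself scales as $e^{-m_sd}$. For a long-range scalar we give a second form, whose error bound remains valid for arbitrarily strong chameleon screening. We also correct the known spin equation, which needs no weighted moments.

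## I. INTRODUCTION

**Theoretical Background and Literature Review —** The scalar mode of metric $f(R)$ gravity adds a Yukawa term to the Newtonian potential [1]. Wu and Zhang [2] recently expanded the accelerations, energy and spin evolution of $N$ extended bodies in this potential, using symmetric and trace-free (STF) mass and scalar multipole moments. Later work has treated point masses at post-Newtonian order [3,4]. For a massless scalar, multipolar equations are given in Refs. [5,6].

Two limitations of Ref. [2] motivate this paper. Its scalar equation is linear, so it excludes the chameleon screening of models such as those in Refs. [7,8]. It also gives no error estimate, and concludes that the Yukawa sums do not furnish an approximation scheme like that of General Relativity (GR).

Screened bodies have been treated at monopole order [9,10], by approximate two-body solutions [11], and by an electrostatic analogy [12]. In electrolyte theory, nonlinear screening is absorbed into dressed charge distributions and their multipoles [13,14], and triplet forces have been computed numerically and perturbatively [15]. We borrow the idea of dressing from that literature. We also use the plane-wave representation familiar from fast multipole methods [16] (see Ref. [17] for truncation estimates for the Helmholtz kernel), and Killing vectors to treat forces and torques together [18]. To our knowledge, the error bounds below are new.

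**Physical Motivation and Model Assumptions —** We keep the full nonlinearity of $f$ at Newtonian order and require $f''>0$ over the curvatures that occur. The bodies have bounded densities, lie in disjoint balls, and exchange no matter. The field equations follow from the usual formal expansion in $1/c$. Everything after that is proved, at each instant, for arbitrary density distributions.

**Translational Motion and Main Results —** The equation of motion, Eq. (3.23), is established in three forms.

1. For quadratic $f$, the series of Ref. [2] converge geometrically and uniformly in $m_s$. Truncation costs at most $4/3$ of the standard GR error bound.
2. For general $f$, the scalar moments are replaced by dressed moments of the isolated bodies, and a three-body force appears. Truncation at order $\lfloor\sqrt3\,m_sd\rfloor$ leaves an error $O(e^{-(2-\eta)m_sd})$.
3. For arbitrarily strong screening, the expansion holds for positive effective sources. Its explicit error bound involves $f$ only at low curvature.

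**Conserved Quantities and Spin Evolution —** The torque has the same three forms, and the energy has the first two. The energy is not pairwise additive when $f'''(0)\ne0$. The spin equation (4.4) contains the same moments as the force. It replaces the equation of Ref. [2], which violates angular momentum conservation.

**Two-Body Systems —** We obtain the nonlinear force law for spheres, and show that the exponent $2$ in our energy remainder cannot be increased.

Section II collects preliminaries. Section III treats translational motion, Sec. IV conserved quantities and spin, and Sec. V two bodies. Section VI concludes, and the Appendix derives the field equations. Repeated Cartesian indices are summed, and integrals without a stated domain are over $\mathbb R^3$.

## II. PRELIMINARY

### A. Notation and related formulas in the STF formalism

We write $y_{I_l}=y_{i_1}\cdots y_{i_l}$ and denote the STF part by a hat. Let $K(\boldsymbol x)=e^{-m_s|\boldsymbol x|}/|\boldsymbol x|$ and $K_0(\boldsymbol x)=1/|\boldsymbol x|$. With $\mathrm i_l$ the modified spherical Bessel function, set

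$$\delta_l(z)=(2l+1)!!\,z^{-l}\,\mathrm i_l(z)=1+\frac{z^2}{4l+6}+\cdots .\tag{2.1}$$

All Taylor coefficients of $\delta_l$ are nonnegative.

We need three classical formulas. For complex $\boldsymbol\zeta$ with $\boldsymbol\zeta\cdot\boldsymbol\zeta=m_s^2$, and $r=|\boldsymbol y|$, the plane-wave expansion is $e^{\boldsymbol\zeta\cdot\boldsymbol y}=\sum_lE_l(\boldsymbol\zeta,\boldsymbol y)$, where

$$E_l=\frac{\delta_l(m_sr)}{l!}\,\hat y_{I_l}\zeta_{I_l}=(2l+1)\,\mathrm i_l(m_sr)\,P_l\!\left(\frac{\boldsymbol\zeta\cdot\boldsymbol y}{m_sr}\right).\tag{2.2}$$

For a unit vector $\boldsymbol n$ with $\boldsymbol n\cdot\boldsymbol x>0$, Sommerfeld's integral is

$$K(\boldsymbol x)=\int_{m_s}^\infty dp\,\langle e^{-\boldsymbol\zeta\cdot\boldsymbol x}\rangle,\qquad \boldsymbol\zeta=p\,\boldsymbol n+i\sqrt{p^2-m_s^2}\;\boldsymbol n_\perp ,\tag{2.3}$$

where the brackets average over unit vectors $\boldsymbol n_\perp$ orthogonal to $\boldsymbol n$.

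Finally, $P_l(\cosh u)=\sum_{k=0}^l\alpha_k\alpha_{l-k}\cosh[(l-2k)u]$ with $\alpha_k=4^{-k}\binom{2k}{k}$. For $0\le u'\le u$ and real $\vartheta$, this gives

$$|P_l(\cosh(u'+i\vartheta))|\le P_l(\cosh u),\qquad \frac{e^{lu}}{2l+1}\le P_l(\cosh u)\le e^{lu}.\tag{2.4}$$

### B. The Newtonian limit of $f(R)$ gravity without linearization

Write

$$f(R)=R+c^{-4}F(c^2R)=R+aR^2+bR^3+\cdots .\tag{2.5}$$

We assume that $0\le\rho\le\rho_{\max}$, that $F(0)=F'(0)=0$, and that $F$ is smooth with $F''>0$ on $[0,8\pi G\rho_{\max}]$. As shown in the Appendix, matter moves in the potential $\Phi=U+Y$, where $U=GK_0*\rho$ and

$$-\Delta Y+g(Y)=\gamma\rho,\qquad \gamma=\frac{4\pi G}{3}.\tag{2.6}$$

The increasing function $g$ is defined by $g(F'(\mathcal R)/2)=\mathcal R/6$. We set

$$m_s^2=g'(0)=\frac1{6a},\qquad \lambda=g''(0)=-\frac{108\,b\,m_s^6}{c^2},\qquad h(Y)=g(Y)-m_s^2Y .\tag{2.7}$$

The equations of Ref. [2] are the case $h=0$, which is exact for quadratic $f$.

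Define $Y_{\max}$ by $g(Y_{\max})=\gamma\rho_{\max}$. Extend $g$ from $[0,Y_{\max}]$ to $\mathbb R$ so that

$$0<m_-^2\le g'\le m_+^2,\qquad |g''|\le k_2,\qquad |g'''|\le k_3 .$$

Then Eq. (2.6) has a unique solution in $H^1$, the minimizer of the strictly convex functional

$$\mathcal I[Y]=\int\left[\tfrac12|\nabla Y|^2+W(Y)-\gamma\rho Y\right],\qquad W(Y)=\int_0^Yg .\tag{2.8}$$

We use standard elliptic regularity and comparison principles [19]. They give $Y\in C^1$ and $0\le Y\le Y_{\max}$, so the solution does not depend on the extension. They also place $Y$ between the solutions of the linear equations with masses $m_+$ and $m_-$. Hence $Y$ and $\nabla Y$ decay exponentially.

## III. EQUATIONS OF MOTION FOR EXTENDED BODIES IN AN ISOLATED SELF-GRAVITATING SYSTEM

### A. Fundamental variables in the system

Body $A$ has density $\rho^A$, mass $m^A$, center of mass $\boldsymbol x^A$ and spin $\boldsymbol S^A$. It lies in the closed ball $\mathcal B_A$ of radius $R_A$ about $\boldsymbol x^A$. Put $r_A=|\boldsymbol x-\boldsymbol x^A|$, $d_{AB}=|\boldsymbol x^A-\boldsymbol x^B|$ and $d=\min d_{AB}$. The symbol $C$ denotes constants that depend only on $f$, $N$, $\rho_{\max}$, the masses and the radii. They do not depend on positions, shapes or truncation order.

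For a unit vector $\boldsymbol e$, let $X$ be either the translation $\boldsymbol e\cdot\nabla$ or the rotation $\boldsymbol e\cdot[(\boldsymbol x-\boldsymbol x^A)\times\nabla]$. The pressure vanishes on the surface of the body. By Euler's equation, $m^A\boldsymbol e\cdot\boldsymbol a^A$ and $\boldsymbol e\cdot d\boldsymbol S^A/dt$ therefore equal $\int\rho^AX\Phi$ for the respective choices of $X$. The contribution of $U$ is classical [20], so we study

$$\mathcal F^A_X=\int\rho^A\,XY .\tag{3.1}$$

The operator $X$ is antisymmetric under integration and commutes with $\Delta$. Consequently, every solution of Eq. (2.6) satisfies

$$\gamma\int\rho\,XY=\int[-\Delta Y+g(Y)]\,XY=0 .\tag{3.2}$$

For sources $\sigma$ and $\sigma'$ attached to bodies $A$ and $B$, define

$$I_X[\sigma,\sigma']=\frac G3\iint\sigma(\boldsymbol x)\sigma'(\boldsymbol x')\,XK(\boldsymbol x-\boldsymbol x'),\qquad \hat Q_{I_l}[\sigma]=\int\sigma\,\hat y_{I_l}\,\delta_l(m_s|\boldsymbol y|),\tag{3.3}$$

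with $\boldsymbol y=\boldsymbol x-\boldsymbol x^A$. Here we also allow $X=1$, which gives the negative of the Yukawa interaction energy. The mass moments are $\hat M^A_{I_l}=\int\rho^A\hat y_{I_l}$.

### B. Multipole analysis of the Yukawa kernel

Consider one pair, and write $\boldsymbol x^A-\boldsymbol x^B=d\,\boldsymbol n$, $\boldsymbol y'=\boldsymbol x'-\boldsymbol x^B$, $r=|\boldsymbol y|$ and $r'=|\boldsymbol y'|$. For $r+r'<d$, Eqs. (2.2) and (2.3) give

$$XK(\boldsymbol x-\boldsymbol x')=\sum_{l,l'}\int_{m_s}^\infty dp\,e^{-pd}\,\big\langle [D_XE_l(-\boldsymbol\zeta,\boldsymbol y)]\,E_{l'}(\boldsymbol\zeta,\boldsymbol y')\big\rangle .\tag{3.4}$$

Here $D_X$ is the identity for $X=1$, multiplication by $-\boldsymbol e\cdot\boldsymbol\zeta$ for a translation, and $X$ itself for a rotation. The bounds below show that the sum and integral converge absolutely.

Let $I_X^{(L)}$ be the result of keeping the terms $l+l'\le L$ in Eq. (3.3). Since $\partial^A_i=\partial/\partial x^A_i$ inserts a factor $-\zeta_i$,

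$$I_1^{(L)}=\frac G3\sum_{l+l'\le L}\frac{(-1)^{l'}}{l!\,l'!}\hat Q_{I_l}[\sigma]\,\hat Q_{J_{l'}}[\sigma']\,\partial^A_{I_lJ_{l'}}K(\boldsymbol x^A-\boldsymbol x^B).\tag{3.5}$$

A translation adds one derivative. These are the partial sums of the series in Ref. [2].

Put $p=m_s\cosh u$. The argument of $P_l$ in Eq. (2.2) lies in the filled ellipse with semiaxes $\cosh u$ and $\sinh u$. It therefore has the form $\cosh(u'+i\vartheta)$ with $0\le u'\le u$, and Eq. (2.4) gives

$$|D_XE_l(\pm\boldsymbol\zeta,\boldsymbol y)|\le\omega_X\,c_l(p,r),\qquad c_l(p,r)=(2l+1)\,\mathrm i_l(m_sr)P_l(p/m_s).\tag{3.6}$$

The factor $\omega_X$ is $1$, $p$ or $l$ in the three cases. For a translation this follows from $|\boldsymbol e\cdot\boldsymbol\zeta|\le p$. For a rotation it is Bernstein's inequality, because along each orbit $E_l$ is a trigonometric polynomial of degree at most $l$.

Now $c_l$ is a power series in $r$ with nonnegative coefficients, starting at $r^l$, and $\sum_lc_l=e^{pr}$. Thus $\sum_{l+l'>L}c_l(p,r)c_{l'}(p,r')$ contains only monomials in $(r,r')$ of total degree greater than $L$. Each coefficient is at most the corresponding coefficient of $e^{p(r+r')}$. Hence

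$$\sum_{l+l'>L}c_l(p,r)\,c_{l'}(p,r')\le\sum_{n>L}\frac{p^n(r+r')^n}{n!}\tag{3.7}$$

coefficient by coefficient. Since $lc_l\le r\partial_rc_l$, the sum weighted by $l$ is bounded by $r\partial_r$ of the right side.

The $p$ integral is elementary:

$$\int_{m_s}^\infty p^ne^{-pd}\,dp=\frac{n!\,\chi_n}{d^{n+1}},\qquad \chi_n=e^{-m_sd}\sum_{j=0}^n\frac{(m_sd)^j}{j!}\le1 .$$

For any sources supported in the two balls, with total variations $\|\sigma\|_1$ and $\|\sigma'\|_1$, we conclude that

$$\big|I_X-I_X^{(L)}\big|\le\frac G3\|\sigma\|_1\|\sigma'\|_1\,T_X,\tag{3.8}$$

where, with $\epsilon=(R_A+R_B)/d<1$,

$$T_1=\frac1d\sum_{n>L}\epsilon^n\chi_n,\qquad T_{\rm tr}=\frac1{d^2}\sum_{n>L}(n+1)\epsilon^n\chi_{n+1},\qquad T_{\rm rot}=\frac{R_A}{d^2}\sum_{n>L}n\,\epsilon^{n-1}\chi_n .\tag{3.9}$$

Setting $\chi_n=1$ gives the Coulomb bounds, which we denote by $T^0_X$. Thus $T_X\le T^0_X$ for every $m_s$. Point sources at $\boldsymbol y=-R_A\boldsymbol n$ and $\boldsymbol y'=R_B\boldsymbol n$ attain $T_1^0$ and $T^0_{\rm tr}$ as $m_s\to0$. For general sources in the balls, no smaller bounds on the energy and force hold uniformly in $m_s$.

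The contrary conclusion in Ref. [2] rests on $\mathrm i_l(z)\simeq e^z/2z$. That approximation requires $l^2\ll z$, so it describes only the first terms of the series. Those terms can be comparable to one another, but the tail obeys Eq. (3.8).

### C. Dressed bodies and the three-body force

For $h\ne0$, potentials do not superpose. Let $Y^A$ solve Eq. (2.6) with source $\rho^A$ alone, and define the dressed density

$$\sigma^A=\rho^A-\gamma^{-1}h(Y^A),\qquad\text{so that}\qquad Y^A=\tfrac G3K*\sigma^A .\tag{3.10}$$

It depends on body $A$ only.

We first find the decay of $Y^A$. Outside the body, both $Y^A$ and $XY^A$ solve equations $(-\Delta+m_s^2+\beta)v=0$ with $m_s^2+\beta>0$ and $|\beta|\le k_2Y^A\le Ce^{-m_-r}$, where $r=r_A$. The functions $v_\pm=r^{-1}e^{-m_sr}[1\mp(m_sr)^{-1}]$ satisfy

$$(-\Delta+m_s^2)v_\pm=\pm\frac{e^{-m_sr}}{r}\left(\frac2{r^2}+\frac2{m_sr^3}\right).$$

For large $r$ this dominates $\beta v_\pm$, so $v_+$ is a supersolution and $v_-$ a subsolution. On bounded regions, $Y^A$ is bounded below and $\nabla Y^A$ is bounded, by Sec. II B. Comparison therefore gives

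$$C^{-1}\le(1+m_sr)\,e^{m_sr}\,Y^A\le C,\qquad |XY^A|\le\Lambda Y^A,\qquad|\sigma^A|\le Ce^{-2m_sr},\tag{3.11}$$

where $\Lambda$ is a constant of the same kind as $C$.

Next we estimate the failure of superposition. Put

$$\Psi=\sum_BY^B,\qquad w=Y-\Psi,\qquad P=\sum_{B<B'}Y^BY^{B'} .$$

For $\phi(0)=0$ and $u_j\ge0$, induction on the number of terms gives

$$\Big|\phi\Big(\sum_ju_j\Big)-\sum_j\phi(u_j)\Big|\le\max_{[0,\sum u_j]}|\phi''|\;\sum_{j<k}u_ju_k .\tag{3.12}$$

Hence $\nu=g(\Psi)-\sum_Bg(Y^B)$ obeys $|\nu|\le k_2P$. Multiplying $-\Delta w+g(\Psi+w)-g(\Psi)=-\nu$ by $w$ and integrating yields

$$\|w\|_2\le\frac{k_2}{m_-^2}\|P\|_2 .\tag{3.13}$$

Also, Eq. (3.11), $r_A+r_B\ge d_{AB}$ and $\int r_A^{-2}r_B^{-2}=\pi^3/d_{AB}$ give

$$\|P\|_2^2\le C\,\frac{e^{-2m_sd}}{m_sd}.\tag{3.14}$$

We now derive an exact formula for the force and torque. Let $Z=Y-Y^A$ and

$$H(u,v)=g(u+v)-g(u)-g'(u)v ,$$

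so that $H(0,v)=h(v)$. By Eq. (3.2), $\int\rho^AXY^A=0$. Substituting the equation for $Y^A$ and integrating by parts gives

$$\gamma\mathcal F^A_X=\int[-\Delta Y^A+g(Y^A)]\,XZ=-\int(XY^A)\,[-\Delta+g'(Y^A)]Z .$$

The field equations give

$$[-\Delta+g'(Y^A)]Z=\sum_{B\ne A}\big[\gamma\sigma^B+h(Y^B)\big]-H(Y^A,Z).$$

Moreover, $-\int\sigma^BXY^A=\int\sigma^AXY^B=I_X[\sigma^A,\sigma^B]$. Therefore

$$\mathcal F^A_X=\sum_{B\ne A}I_X[\sigma^A,\sigma^B]+\frac1\gamma\int(XY^A)\Big[H(Y^A,Z)-\sum_{B\ne A}h(Y^B)\Big].\tag{3.15}$$

To expand the bracket, let $\Sigma=\Psi-Y^A$, and let $P_A$ be the part of $P$ that does not involve body $A$. Then $Z=\Sigma+w$ and $P=Y^A\Sigma+P_A$. We have

$$\begin{aligned}
|H(Y^A,\Sigma+w)-H(Y^A,\Sigma)|&\le k_2\big(\Sigma|w|+\tfrac12w^2\big),\\
|H(Y^A,\Sigma)-h(\Sigma)|&\le\tfrac12k_3Y^A\Sigma^2,\\
\Big|h(\Sigma)-\sum_{B\ne A}h(Y^B)-\lambda P_A\Big|&\le k_3\Sigma P_A .
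\end{aligned}$$

The first two lines follow from $|\partial_vH|\le k_2|v|$ and $|\partial_uH|\le k_3v^2/2$. The third is Eq. (3.12) applied to $h(u)-\lambda u^2/2$. The last two lines combine to give

$$Y^A\Big|H(Y^A,\Sigma)-\sum_{B\ne A}h(Y^B)-\lambda P_A\Big|\le\tfrac12k_3P^2 .\tag{3.16}$$

Insert these estimates in Eq. (3.15), and use $|XY^A|\le\Lambda Y^A$, $Y^A\Sigma\le P$ and Eq. (3.13). At any separation,

$$\Big|\mathcal F^A_X-\sum_{B\ne A}I_X[\sigma^A,\sigma^B]-\frac\lambda\gamma\int(XY^A)P_A\Big|\le\frac\Lambda\gamma\left(\frac{k_3}2+\frac{k_2^2}{m_-^2}+\frac{k_2^3Y_{\max}}{2m_-^4}\right)\|P\|_2^2 .\tag{3.17}$$

The term containing $P_A$ is the three-body force or torque. No smallness of the nonlinearity inside the bodies has been assumed.

### D. Multipole analysis for dressed bodies

The dressed densities overlap, so Eq. (3.8) does not apply to them. Their moments exist by Eq. (3.11), and we now bound the truncation error. Consider one pair, in units with $m_s=1$. Assume that $z=m_sd\ge1$ and $0\le L\le\sqrt3z$.

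Let $u_*=\ln(2+\sqrt3)$, so that $\cosh u_*=2$. For $0<\eta<1$, put $u_0=u_*-\eta/2$ and $p_0=\cosh u_0$. Then $2-\eta\le p_0<2$. Constants may now also depend on $\eta$.

Split $K=K^<+K^>$, where $K^<$ is the integral (2.3) restricted to $p\le p_0$. This restricted integral is defined for all $\boldsymbol x$. For $\boldsymbol x\ne0$,

$$|K^>|+|\nabla K^>|\le Ce^{-p_0\boldsymbol n\cdot\boldsymbol x}\,(1+|\boldsymbol x|^{-2}).$$

For $\boldsymbol n\cdot\boldsymbol x\ge1$, this follows from the integral over $p>p_0$. For $\boldsymbol n\cdot\boldsymbol x<1$, it follows by bounding $K$ and $K^<$ separately. Now $\boldsymbol n\cdot(\boldsymbol x-\boldsymbol x')\ge z-r-r'$, the sources are bounded by $Ce^{-2r}$ and $Ce^{-2r'}$, and $|\boldsymbol x|^{-2}$ is locally integrable. So $K^>$ contributes at most $Ce^{-p_0z}$ to $I_X$.

Fix $u_1\in(u_0,u_*)$ and put $p_1=\cosh u_1<2$. Equation (2.4) and $c_l(p_1,r)\le e^{p_1r}$ give $c_l(p,r)\le(2l+1)e^{l(u-u_1)}e^{p_1r}$. Consequently,

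$$(1+l)\int|\sigma^A|\,c_l(p,r)\le b_l\,e^{l(u-u_0)},\qquad b_l=C(1+l)^2e^{-l(u_1-u_0)},$$

and $\sum_lb_l<\infty$. The same holds for $\sigma^B$. In particular, the contribution of $K^<$ can be expanded term by term as in Eq. (3.4).

The difference between that contribution and $I_X^{(L)}$ consists of the terms $l+l'>L$ with $u<u_0$, and the terms $l+l'\le L$ with $u>u_0$. In both cases $e^{(l+l')(u-u_0)}\le e^{L(u-u_0)}$. Since $\omega_X\le(1+l)p$,

$$|I_X-I_X^{(L)}|\le Ce^{-p_0z}+C\int_0^\infty e^{\varphi(u)}\sinh u\cosh u\,du,\qquad\varphi(u)=-z\cosh u+L(u-u_0).$$

The maximum of $\varphi$ is at $u_L=\operatorname{arsinh}(L/z)\le u_*$, and $\varphi''\le-z$. The last integral is therefore at most

$$e^{\varphi(u_L)}\int_0^\infty e^{-z(u-u_L)^2/2}\,u\,e^{2u}\,du\le C\,\frac{L+1}{z}\,e^{\varphi(u_L)} .$$

Evaluating $\varphi(u_L)$ and absorbing $L+1$ into $e^{\eta L/2}$, we obtain

$$\big|I_X-I_X^{(L)}\big|\le C\left[\frac{e^{\eta L-z\Theta(L/z)}}{z}+e^{-(2-\eta)z}\right],\qquad\Theta(s)=\sqrt{1+s^2}+s\,(u_*-\operatorname{arsinh}s).\tag{3.18}$$

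The function $\Theta$ increases from $\Theta(0)=1$ to $\Theta(\sqrt3)=2$. For $L\le\sqrt z$, the first term is $O(e^{\eta L}(2+\sqrt3)^{-L})$ relative to the Yukawa scale $e^{-z}/z$. For $L=\lfloor\sqrt3z\rfloor$, the whole error is $O(e^{-(2-\eta)z})$ after renaming $\eta$. Since $z\Theta(L/z)$ increases with $z$, the closest pair controls the error for all pairs.

### E. Strongly screened bodies

The constants in Eq. (3.17) become large for dense chameleon bodies. We therefore give a second reduction, suited to $m_sd\lesssim1$.

Choose $Y_*$ no smaller than the maximum of $Y$ on the spheres $\partial\mathcal B_A$. Outside the balls $Y$ is subharmonic, so $Y\le Y_*$ there. Define

$$\bar Y=\min(Y,Y_*),\qquad\gamma\tau=-\Delta\bar Y+g(\bar Y).\tag{3.19}$$

Kato's inequality [21] states that $\Delta(Y-Y_*)_+\ge\mathbf 1_{Y>Y_*}\Delta Y$. It gives

$$\gamma\tau\ge\gamma\rho\,\mathbf 1_{Y\le Y_*}+g(Y_*)\,\mathbf 1_{Y>Y_*}\ge0 .$$

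Thus $\tau=\sum_A\tau^A$, where $\tau^A$ is a nonnegative measure supported in $\mathcal B_A$. Let $q^A$ be its total mass and $q=\sum_Aq^A$.

Introduce

$$\xi^A=\mathbf 1_{\mathcal B_A}(Y-Y_*)_+,\qquad \varpi^A=\rho^A-\gamma^{-1}\big[h(Y_*+\xi^A)-h(Y_*)\big].$$

The product $[h(Y_*+\xi^A)-h(Y_*)]XY$ is $X$ applied to a compactly supported function of $\xi^A$, so it integrates to zero. Hence $\mathcal F_X^A=\int\varpi^AXY$. The field equation also gives

$$Y=\frac G3\sum_BK*\varpi^B+Y_e,\qquad Y_e=-\frac1{4\pi}K*h(\bar Y).$$

The self-term $I_X[\varpi^A,\varpi^A]$ vanishes by antisymmetry.

Now $\gamma(\varpi^A-\tau^A)=(-\Delta+m_s^2)\xi^A$. This difference produces no Yukawa field outside $\mathcal B_A$. Its pairing with any homogeneous solution near $\mathcal B_A$ is zero. Its pairing with $XY_e$ is $-\int\xi^AXh(\bar Y)$, which also vanishes, because $\bar Y$ is constant where $\xi^A>0$. We may thus replace $\varpi$ by $\tau$ throughout:

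$$\mathcal F^A_X=\sum_{B\ne A}I_X[\tau^A,\tau^B]+\int XY_e\,d\tau^A .\tag{3.20}$$

To bound $Y_e$, let $k_*=\max_{[0,Y_*]}|g''|$, so that $|h(\bar Y)|\le k_*\bar Y^2/2$. Since $-\Delta\bar Y\le\gamma\tau$, we have $\bar Y\le\frac G3K_0*\tau$.

Suppose that the set $\{\bar Y>v\}$ has the volume of a ball of radius $\varrho$. Integrating the last inequality over this set gives $\frac{4\pi}3\varrho^3v\le\frac G3q\cdot2\pi\varrho^2$. The symmetric decreasing rearrangement of $\bar Y$ is therefore at most $\min(Y_*,Gq/2r)$. Using $|\nabla K|\le|\boldsymbol x|^{-2}$ and the Hardy–Littlewood rearrangement inequality [22],

$$|\nabla Y_e|\le\frac{k_*}2\int_0^\infty\min\!\Big(Y_*,\frac{Gq}{2r}\Big)^2dr=\frac12k_*Y_*Gq .\tag{3.21}$$

The last term of Eq. (3.20) is thus at most $\frac12k_*Y_*Gq^Aq$ for a force, and $R_A$ times this for a torque. The other terms obey Eq. (3.8), with $\|\tau^A\|_1=q^A$. For comparable charges and $m_sd\lesssim1$, the last term has relative size $O(k_*Y_*d^2)$.

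For example, the $n=1$ Hu–Sawicki equation on a constant background [8] has $g\propto(1-Y/Y_0)^{-1/2}-1$. Hence $Y<Y_0$ at any density. Enlarge the balls so that each body lies within radius $R_A/\kappa$, with $\kappa\ge4$, and suppose that $d\ge\sum_BR_B$. The maximum principle gives $Y\le Y_0\sum_BR_B/(\kappa r_B)$ on the spheres, so we can take $Y_*=2Y_0/\kappa$. Then $k_*Y_*\le17m_s^2/\kappa$, however dense the bodies are.

The measure $\tau^A$ includes the polarization of body $A$ by the others, and this can also be bounded. Let $\tau_0^A$ be the measure (3.19) formed from $\bar Y^A=\min(Y^A,Y_*)$. Assume that $d\ge4\max_BR_B$ and $R_A^2\max_{[0,Y_*]}g'\le1$.

By comparison, $Z=Y-Y^A\ge0$. It follows that $Z$ is subharmonic outside the other balls, and it is at most $Y_*$ on their boundaries. Outside those balls, therefore,

$$0\le\bar Y-\bar Y^A\le Z\le Y_*\sum_{B\ne A}\frac{R_B}{r_B}.$$

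Test the difference of the two equations (3.19) against $\hat y_{I_l}\delta_l$ times a cutoff that equals $1$ for $r_A\le R_A$ and $0$ for $r_A\ge2R_A$. This test function is $O(R_A^l)$, and its Laplacian is $O(R_A^{l-2})$. Hence

$$\big|\hat Q_{I_l}[\tau^A]-\hat Q_{I_l}[\tau_0^A]\big|\le C_l\,\frac{Y_*R_A^{l+1}}{G}\sum_{B\ne A}\frac{R_B}{d_{AB}},\tag{3.22}$$

where $C_l$ depends only on $l$. At $L=0$, these estimates supply error bounds for the screened-charge force law of Ref. [9], for bodies of any shape.

### F. Equations of motion for bodies in the system

Adding the Coulomb part, we arrive at

$$\begin{aligned}
m^Aa^A_i={}&G\sum_{B\ne A}\sum_{l+l'\le L}\frac{(-1)^{l'}}{l!\,l'!}\Big[\hat M^A_{I_l}\hat M^B_{J_{l'}}\,\partial^A_{iI_lJ_{l'}}K_0+\frac13\hat Q^A_{I_l}\hat Q^B_{J_{l'}}\,\partial^A_{iI_lJ_{l'}}K\Big]\\
&+\mathcal T^A_i+\mathcal E^A_i ,
\end{aligned}\tag{3.23}$$

with both kernels evaluated at $\boldsymbol x^A-\boldsymbol x^B$. The Coulomb truncation always contributes at most $G\sum_{B\ne A}m^Am^BT^0_{\rm tr}$ to $|\boldsymbol{\mathcal E}^A|$. The equation holds in the following three forms.

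**1. Quadratic $f$.** Take $\hat Q^A=\hat Q[\rho^A]$ and $\boldsymbol{\mathcal T}^A=0$. For all $m_s$ and $L$, with $\epsilon_{AB}=(R_A+R_B)/d_{AB}$,

$$|\boldsymbol{\mathcal E}^A|\le\frac43\sum_{B\ne A}\frac{Gm^Am^B}{d_{AB}^2}\sum_{n>L}(n+1)\,\epsilon_{AB}^{\,n}.\tag{3.24}$$

**2. General $f$, dressed moments.** Take $\hat Q^A=\hat Q[\sigma^A]$ and

$$\boldsymbol{\mathcal T}^A=\frac{3\lambda}{4\pi G}\sum_{\substack{B<B'\\ B,B'\ne A}}\int Y^BY^{B'}\,\nabla Y^A .\tag{3.25}$$

For $m_sd\ge1$ and $L\le\sqrt3\,m_sd$, the scalar error is bounded by Eqs. (3.14), (3.17) and (3.18). With $L=\lfloor\sqrt3\,m_sd\rfloor$, the Coulomb error decays faster than any exponential in $d$. Thus, as $d\to\infty$,

$$|\boldsymbol{\mathcal E}^A|=O\big(e^{-(2-\eta)m_sd}\big)\qquad\text{for every }\eta>0.\tag{3.26}$$

**3. General $f$, screened moments.** Take $\hat Q^A=\hat Q[\tau^A]$ and $\boldsymbol{\mathcal T}^A=0$. For all $L$, the scalar error is at most

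$$\frac G3\sum_{B\ne A}q^Aq^B\,T_{\rm tr}+\frac12k_*Y_*\,Gq^Aq .\tag{3.27}$$

## IV. CONSERVED QUANTITIES AND SPIN DYNAMICS IN THE ISOLATED SELF-GRAVITATING SYSTEM

### A. Conserved quantities of the system

Equation (3.2) and its Coulomb counterpart show that the total momentum and angular momentum are conserved. The potential energy of the nonlinear theory is

$$\Omega=-\frac12\int\rho U+\gamma^{-1}\mathcal I[Y],\tag{4.1}$$

which reduces to $-\frac12\int\rho\Phi$ when $h=0$. Since $Y$ minimizes $\mathcal I$, a smooth flow satisfies $d\Omega/dt=-\int\Phi\,\partial_t\rho=-\int\rho\,\boldsymbol v\cdot\nabla\Phi$. For adiabatic flow, this cancels the rate of change of the kinetic and internal energies [20]. The total energy is therefore conserved.

To expand $\Omega$, note that the first variation of $\mathcal I$ at $\Psi$ is $\nu$. Strong convexity gives

$$0\le\mathcal I[\Psi]-\mathcal I[Y]\le\frac{\|\nu\|_2^2}{2m_-^2}\le\frac{k_2^2}{2m_-^2}\|P\|_2^2 .$$

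Let $\mathcal I^A$ be the minimum of $\mathcal I$ for body $A$ alone, and put $V(Y)=\int_0^Yh$. Equation (3.10) gives

$$\int\big(\nabla Y^A\cdot\nabla Y^B+m_s^2Y^AY^B\big)=\gamma I_1[\sigma^A,\sigma^B]=\int\big[\gamma\rho^A-h(Y^A)\big]Y^B .$$

Substituting this in Eq. (2.8) yields

$$\mathcal I[\Psi]=\sum_A\mathcal I^A-\gamma\sum_{A<B}I_1[\sigma^A,\sigma^B]+\int D,\qquad D=V(\Psi)-\sum_AV(Y^A)-\sum_{A\ne B}h(Y^A)Y^B .$$

Regard $D-\lambda\sum_{A<B<B'}Y^AY^BY^{B'}$ as a function of the $N$ nonnegative numbers $Y^A$. It vanishes at the origin. Its derivative with respect to $Y^A$ is exactly the expression between the bars in Eq. (3.16). Integration along the ray $sY^A$, $0\le s\le1$, therefore bounds its modulus by $\int_0^1\frac12Nk_3P^2s^3\,ds=Nk_3P^2/8$.

With $\Omega^A$ the self-energy of the isolated body, we obtain

$$\begin{aligned}
\Omega={}&\sum_A\Omega^A-\sum_{A<B}\Big(G\int\rho^A\,(K_0*\rho^B)+I_1[\sigma^A,\sigma^B]\Big)\\
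&+\frac\lambda\gamma\sum_{A<B<B'}\int Y^AY^BY^{B'}+\mathcal E_\Omega ,
\end{aligned}\tag{4.2}$$

$$|\mathcal E_\Omega|\le\frac1\gamma\left(\frac{Nk_3}8+\frac{k_2^2}{2m_-^2}\right)\|P\|_2^2\le C\,\frac{e^{-2m_sd}}{m_sd}.\tag{4.3}$$

The multipole expansion of $I_1$ is Eq. (3.5). Its error is bounded by Eq. (3.18), or by Eq. (3.8) when $h=0$.

The three-body term cannot be dropped at this accuracy. Place three bodies on an equilateral triangle of side $d$, and let $z=m_sd\to\infty$. Integrating over a ball of radius $1/m_s$ at its center and using Eq. (3.11) gives

$$\int Y^1Y^2Y^3\ge C^{-1}z^{-3}e^{-\sqrt3z},$$

which dominates Eq. (4.3). Now apply Eq. (4.2) to the triple and to each pair. If $b\neq0$, the interaction energy differs from the sum of the pair energies, and the difference has the sign of $\lambda$.

### B. Spin dynamics in the system

It remains to write $I_X^{(L)}$ explicitly for a rotation. Rotations do not act on the radial factor in Eq. (2.2), so

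$$\epsilon_{ijk}y_j\frac{\partial}{\partial y_k}E_{l+1}(\boldsymbol\zeta,\boldsymbol y)=\frac{\delta_{l+1}}{l!}\,\epsilon_{ijk}\,y_{jI_l}\,\hat\zeta_{kI_l}=\frac{\delta_{l+1}}{l!}\,\epsilon_{ijk}\,\hat y_{jI_l}\,\zeta_{kI_l}.$$

The hat can be moved because every trace term either contracts two indices of an STF tensor with each other, or contracts both with $\epsilon_{ijk}$. Substitution in Eq. (3.4) gives

$$\begin{aligned}
\frac{dS^A_i}{dt}={}&G\epsilon_{ijk}\sum_{B\ne A}\sum_{l+l'\le L-1}\frac{(-1)^{l'}}{l!\,l'!}\Big[\hat M^A_{jI_l}\hat M^B_{J_{l'}}\,\partial^A_{kI_lJ_{l'}}K_0+\frac13\hat Q^A_{jI_l}\hat Q^B_{J_{l'}}\,\partial^A_{kI_lJ_{l'}}K\Big]\\
&+\mathcal N_i^A+\mathcal E'^A_i .
\end{aligned}\tag{4.4}$$

The three forms of Sec. III F carry over. In the second, $\boldsymbol{\mathcal N}^A$ is given by Eq. (3.25) with $\nabla$ replaced by $(\boldsymbol x-\boldsymbol x^A)\times\nabla$, and the error obeys Eq. (3.26). In the first and third, $\boldsymbol{\mathcal N}^A=0$, $T_{\rm rot}$ replaces $T_{\rm tr}$, and the last term of Eq. (3.27) gains a factor $R_A$.

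Equation (4.54) of Ref. [2] has a "weighted" moment, with $\delta_l$, where $\hat Q^A_{jI_l}$ has $\delta_{l+1}$. The discrepancy arises in its Eq. (4.52), which replaces $y_j\hat y_{I_l}$ by $\hat y_{jI_l}$. The discarded traces produce $\Delta K=m_s^2K$, which vanishes only for the Coulomb kernel.

An example shows that the two equations really differ. Take quadratic $f$ and a spherical body $B$. Let $\rho^A=\rho_0(r)+\rho_1(r)\,\boldsymbol e\cdot\boldsymbol y/r$, with $\int\rho_1r^3dr=0$ and $\int\rho_1r^5dr\ne0$. The only noncentral force is $\frac G3Q^B(\boldsymbol Q^A\cdot\nabla)\nabla K$, where

$$\boldsymbol Q^A=\int\rho^A\boldsymbol y\,\delta_1=\frac{m_s^2}{10}\int\rho^Ar^2\boldsymbol y+O(m_s^4).$$

Its orbital torque is $-\frac G3Q^B\boldsymbol Q^A\times\nabla K$, which Eq. (4.4) cancels exactly. The weighted formula has $\delta_0$ in place of $\delta_1$, and hence $1/6$ in place of $1/10$. Its spin torque is too large by a factor $5/3$ at leading order, so it does not conserve the total angular momentum.

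## V. ORBITAL MOTION OF THE TWO-BODY SYSTEM

For $N=2$ there is no three-body term. Let $\boldsymbol x=\boldsymbol x^1-\boldsymbol x^2$ and $\mu=m^1m^2/(m^1+m^2)$. Momentum conservation gives $\mu\ddot{\boldsymbol x}=m^1\boldsymbol a^1$, so Eq. (3.23) is also the effective one-body equation.

If both bodies are spherical, uniqueness makes $Y^A$ and $\sigma^A$ spherical. Only the monopoles survive, and Eq. (3.26) gives

$$\mu\ddot{\boldsymbol x}=-\frac{Gm^1m^2}{|\boldsymbol x|^3}\,\boldsymbol x+\frac G3Q^1Q^2\,\nabla\frac{e^{-m_s|\boldsymbol x|}}{|\boldsymbol x|}+O\big(e^{-(2-\eta)m_s|\boldsymbol x|}\big),\tag{5.1}$$

$$Q^A=\int\Big[\rho^A-\frac{3\,h(Y^A)}{4\pi G}\Big]\frac{\sinh m_sr_A}{m_sr_A}.\tag{5.2}$$

By Eq. (3.10), $Q^A$ is the limit of $3r_Ae^{m_sr_A}Y^A/G$ as $r_A\to\infty$, and it is positive by Eq. (3.11). If $h>0$ on $(0,Y_{\max}]$, it is strictly smaller than its linear value. The linear theory then overestimates the Yukawa force by a factor that does not tend to $1$ at large distance.

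Finally, the exponent in Eq. (4.3) is optimal. Take $g=m_s^2Y+\lambda Y^2/2$ on $[0,2Y_{\max}]$, with $\lambda>0$. For two bodies, $D=0$ and $\nu=\lambda Y^1Y^2$. Let $\psi\ge0$ be a fixed smooth bump centered on body 1. For $z=m_sd\ge1$, Eq. (3.11) gives $\int\nu\psi\ge C^{-1}e^{-z}/z$. For every real $s$,

$$\mathcal I[Y]\le\mathcal I[\Psi-s\psi]\le\mathcal I[\Psi]-s\int\nu\psi+Cs^2 .$$

Optimizing over $s$ yields

$$\mathcal E_\Omega\le-C^{-1}\,\frac{e^{-2z}}{z^2}.\tag{5.3}$$

Thus Eq. (4.3) is sharp up to one power of $m_sd$.

## VI. SUMMARY AND DISCUSSIONS

The multipole description of Ref. [2] extends to the nonlinear Newtonian limit of every smooth $f(R)$ theory with $f''>0$. Single-body solutions determine the forces, torques and energy up to the square of the Yukawa suppression factor, provided that the three-body term is included. In the linear theory, the expansion is an approximation scheme with the geometric rate of GR, for every scalar mass. For strongly screened bodies, the error is controlled by the effective charges and the low-curvature behavior of $f$.

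Three limits remain. As in Ref. [2], the time dependence of the moments must be supplied by the internal dynamics of the bodies. For the dressed sources we have bounded finite truncations, and we make no claim that the infinite series converges. For screened bodies, Eq. (3.22) bounds the induced moments but does not compute them. Computing these response coefficients, and including post-Newtonian corrections, are the natural next steps.

## APPENDIX: THE WEAK-FIELD AND SLOW-MOTION APPROXIMATION OF $f(R)$ GRAVITY

With signature $(-,+,+,+)$, the field equations are

$$f'R_{\mu\nu}-\tfrac12fg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f'=\frac{8\pi G}{c^4}T_{\mu\nu}.$$

We expand in $1/c$ with the function $F$ of Eq. (2.5) held fixed. This is the standard quasistatic approximation for chameleon models [8]. Holding $a,b,\dots$ fixed instead would remove every coefficient except $a$, as in Ref. [2].

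Put $\mathcal R=c^2R$, $Y=F'(\mathcal R)/2$ and $g_{00}=-1+2\Phi/c^2$. Then $f'=1+2Y/c^2$ and $f=R+O(c^{-4})$. To leading order, $R_{00}=-\Delta\Phi/c^2$, $\Box=\Delta$ and $T_{00}=-T^\mu{}_\mu=\rho c^2$. The trace and the $00$ component become

$$6\Delta Y-\mathcal R=-8\pi G\rho,\qquad-\Delta\Phi+\tfrac12\mathcal R-2\Delta Y=8\pi G\rho .$$

The first equation is Eq. (2.6). Eliminating $\mathcal R$ from the second gives $\Delta(\Phi-Y)=-4\pi G\rho$, so $\Phi=U+Y$. Matter is minimally coupled, and therefore obeys the continuity equation and $\rho\,d\boldsymbol v/dt=\rho\nabla\Phi-\nabla p_{\rm fl}$, where $p_{\rm fl}$ is the pressure.
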